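# Sharp Size and Bandwidth Limits for Elastic String Gravitational Antennae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tucker and Wang estimated the thermal noise sensitivity of two elastic string antennae, a loop and a spiral. Here their model is analysed for strings of every shape and length. A uniform string with sound speed $v$ that fits in a ball of radius $R$ has no resonance below the angular frequency $v/R$. At that frequency it can carry one quarter of its sky-averaged coupling, and no more. Its entire coupling can be brought to frequencies at most $\omega$ if and only if $\omega R/v\ge\sqrt5$. When size is unrestricted, planar strings approximate every frequency and polarisation response allowed by a sum rule. The resulting sensitivity–bandwidth bound is approached by a spiral of exponential curvature and, for all directions at once, by a ball of wire.

## I. Introduction

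Gravitational waves are now observed routinely by interferometers on the ground, but terrestrial noise closes the band below a few hertz. A resonant antenna for that band must be very large, which makes a thin wire in orbit an economical candidate. Tucker and Wang [1] developed this idea for planar strings at normal incidence. They expressed the signal to thermal noise ratio of each mode through an overlap coefficient. They evaluated it in closed form for a circular loop and numerically for one spiral, and suggested "wire-balls" as a further possibility.

Later work has treated a spinning loop [2], the relativistic foundations of the coupling [3], and exact solutions for rods and plates [3,4]. These studies prescribe the geometry. The closest shape-independent size limit known to us is Mohsenvand's [5], which bounds the absorption of any body by its moment of inertia. It allows a non-zero response at every frequency, however small the body. One may therefore ask whether a sufficiently ingenious winding could make a small string antenna as good as a large one.

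We show that it cannot, and find the exact thresholds. The total coupling of a string is fixed by its mass and material. Let $w(x)$ be the supremum, over all strings within radius $R$, of the fraction of this total at angular frequencies up to $xv/R$. We write $w_F$ for planar strings at normal incidence, averaged over polarisation, and $w_P$ for arbitrary space curves, averaged over polarisation and sky. Sections V and VI establish the following.

| Range | $w_F(x)$ | $w_P(x)$ |
|---|---|---|
| $x<1$ | $0$ | $0$ |
| $x=1$ | $0$ | $1/4$ |
| $1<x<\sqrt5$ | $0<w_F\le(139+x^2)/144$ | $1/4\le w_P<1$ |
| $x\ge\sqrt5$ | $1$ | $1$ |

Both functions are right-continuous at $x=1$. For comparison, the bound of [5] gives $w_F\le2x^2$, which permits full coupling at a radius smaller than the true threshold by a factor $\sqrt{10}$. Sections VII and VIII solve the converse problem of approximating a prescribed response.

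The operator that governs the string is also that of the ovals problem [6,7]. Suragan [8] recently proved that its lowest eigenvalue on a closed curve of length $L$ is at least $4\pi^2/L^2$. That estimate degenerates for a long wound string, whereas ours is independent of length. Our proofs use the classical ground-state substitution, and the derivative of $\mathbf r\cdot\mathbf t$ that underlies the Fáry–Chakerian inequality between length and total curvature [9].

## II. Behaviour of a non-planar string in a weak gravitational wave

Consider a string of length $L$ with constant density $\rho$, cross-section $A$ and Young's modulus $E$, and put $v=\sqrt{E/\rho}$. Its stress-free configuration $\mathbf r(s)$ is parameterised by arc length, with tangent $\mathbf t=\mathbf r'$ and bounded curvature $\kappa=|\mathbf t'|$. It is either closed or has free ends. As in the sensitivity calculation of [1], flexure and torsion are neglected.

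Write $\langle f\rangle=L^{-1}\int_0^Lf\,ds$, $(f,g)=\langle f\cdot g\rangle$ and $\|f\|^2=(f,f)$. Between tensors, the dot denotes full contraction.

Let the wave be $\mathcal A(t)\,\mathsf e$, where $\mathsf e$ is transverse and trace-free with $\mathsf e\cdot\mathsf e=2$, and let its wavelength greatly exceed the size of the antenna. The displacement $\mathbf u$ obeys

$$\rho\,\ddot{\mathbf u}=E\,(\varepsilon\mathbf t)'+\tfrac12\rho\,\ddot{\mathcal A}\,\mathsf e\,\mathbf r,\qquad \varepsilon=\mathbf t\cdot\mathbf u',\tag{1}$$

with $\varepsilon=0$ at free ends. The adjoint of $\mathbf u\mapsto\mathbf t\cdot\mathbf u'$ is $\psi\mapsto-(\psi\mathbf t)'$, and $|(\psi\mathbf t)'|^2=\psi'^2+\kappa^2\psi^2$. The vibrations are therefore governed by

$$H=-\partial_s^2+\kappa^2,\tag{2}$$

with periodic or Dirichlet conditions. The torsion of the curve does not enter.

## III. Normal modes and the response measure

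Let $\psi_p$ be real orthonormal eigenfunctions of $H$, with eigenvalues $\lambda_p>0$. The displacement modes

$$\boldsymbol\phi_p=-\lambda_p^{-1/2}(\psi_p\mathbf t)'$$

are orthonormal and have frequencies $\omega_p=v\sqrt{\lambda_p}$. Motions orthogonal to all of them are inextensional and retain no energy after a pulse. Integration by parts gives

$$\tfrac12(\boldsymbol\phi_p,\mathsf e\mathbf r)=\frac{a_p}{\sqrt{\lambda_p}},\qquad a_p=\tfrac12\langle\psi_p\,\mathbf t\cdot\mathsf e\mathbf t\rangle .\tag{3}$$

A pulse with Fourier transform $\widetilde{\mathcal A}$ thus leaves in mode $p$ the energy

$$\mathcal E_p=\tfrac12EAL\,\omega_p^2\,a_p^2\,|\widetilde{\mathcal A}(\omega_p)|^2.\tag{4}$$

For planar strings, $a_p$ is the overlap coefficient of [1] and (4) agrees with the result there.

Two functions encode the coupling. For a planar string with $\mathbf t=(\cos\theta,\sin\theta,0)$, and for a general string respectively, put

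$$F=(\cos2\theta,\sin2\theta),\qquad P=\mathbf t\otimes\mathbf t-\tfrac13I .$$

Both $U=F$ and $U=\sqrt{3/2}\,P$ have unit modulus. In either case define the matrix-valued *response measure* and its trace by

$$M=\sum_p\langle\psi_pU\rangle\otimes\langle\psi_pU\rangle\,\delta_{\omega_p},\qquad\nu=\operatorname{tr}M,\tag{5}$$

adding a subscript $F$ or $P$ when needed. Parseval's identity shows that $\nu$ is a probability measure. This is the string form of the known stiffness sum rule (see [5]).

For a normally incident wave $\mathsf e=b_1\mathsf e_++b_2\mathsf e_\times$, the measure $\sum_pa_p^2\delta_{\omega_p}$ equals $\frac14b\cdot M_Fb$. For a general wave it equals $\frac16\mathsf e\cdot M_P\mathsf e$. The average of $b\otimes b$ over polarisations is $\frac12$ times the identity. By Schur's lemma, the average of $\mathsf e\otimes\mathsf e$ over rotations is $\frac25$ times the identity on the five-dimensional space of trace-free symmetric tensors. Hence

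$$\sum_p\overline{a_p^2}\,\delta_{\omega_p}=\gamma\,\nu,\qquad\gamma_F=\tfrac18,\quad\gamma_P=\tfrac1{15}.\tag{6}$$

If $M$ is a multiple of the identity, (6) holds for each wave without averaging.

The functions in the table are

$$w(x)=\sup\nu\big([0,xv/R]\big),$$

taken over strings of every length in a disc ($w_F$) or ball ($w_P$) of radius $R$. Self-intersections are allowed in all upper bounds. Bessel's inequality applied to (3) gives $\sum_p4a_p^2/\lambda_p\le R^2$. This is the inertial bound of [5] for a string, and with (6) it yields $w_F\le2x^2$.

## IV. Sensitivity over a band

We retain the noise model of [1], which follows [10]. During a time $\tau\ll Q/\omega_p$, each mode independently acquires the mean thermal energy $k_BT\tau\omega_p/Q$. We take $Q$ to be the same for all modes and define $S$ as the sum of the modal signal to noise energy ratios.

For $n$ cycles of $\mathcal A=h\sin\omega_gt$, Eq. (4) gives

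$$S=S_0\sum_pa_p^2\,W_n(\omega_p/\omega_g),\qquad S_0=\frac{\pi h^2QEAL}{4k_BT},\qquad W_n(y)=\frac{4y\sin^2n\pi y}{n\pi^2(y^2-1)^2}.\tag{7}$$

Since $W_n(1)=n$, a resonant term reproduces the formula of [1]. Parseval's identity for the pulse gives $\int_0^\infty W_n\,dy/y=1$. The part of this integral outside any neighbourhood of $y=1$ is $O(1/n)$.

It follows from (6) that $\int\overline S\,d\ln\omega_g=\gamma S_0$ for every shape. Consider a band $[\omega_1,\omega_2]$ and put $\beta=\omega_2/\omega_1$. The least value of $S$ over the band and over the waves considered satisfies

$$S_{\min}\le\frac{\gamma S_0}{\ln\beta}.\tag{8}$$

Size enters through $w$. For $\eta>0$ we have $\int_{1+\eta}^\infty W_n\,dy/y\le1/(\pi^2n\eta)$. Integrating (7) over $\omega_g\le\omega_2$ therefore gives

$$S_{\min}\le\frac{\gamma S_0}{\ln\beta}\left[w\!\left(\frac{(1+\eta)\,\omega_2R}{v}\right)+\frac1{\pi^2n\eta}\right].\tag{9}$$

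## V. The low-frequency cut-off

In this section and the next we use units with $R=v=1$ and put the centre of the ball at the origin. Define

$$q=|\mathbf r|^2\le1,\qquad\xi=\mathbf r\cdot\mathbf t,\qquad\mathbf d=\mathbf t'+\mathbf r,\qquad f=2-q.$$

The vector $\mathbf d$ vanishes on a great circle. Since $\mathbf t'\perp\mathbf t$,

$$|\xi|=|\mathbf d\cdot\mathbf t|\le|\mathbf d|,\qquad\xi'=1+\mathbf r\cdot\mathbf t'=1-q+\mathbf r\cdot\mathbf d.\tag{10}$$

From $f''=-2-2\,\mathbf r\cdot\mathbf t'$ we obtain

$$-f''+(\kappa^2-1)f=|\mathbf d|^2+\kappa^2(1-q).$$

Let $\psi$ be any scalar, vector or tensor function in the form domain of $H$. Writing $\psi=f\,(\psi/f)$ and integrating by parts gives

$$(\psi,(H-1)\psi)=\left\langle f^2\big|(\psi/f)'\big|^2+\frac{|\mathbf d|^2+\kappa^2(1-q)}{f}\,|\psi|^2\right\rangle.\tag{11}$$

Every term on the right is non-negative. Restoring units, **every string in a ball of radius $R$ satisfies**

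$$\boxed{\;\omega_p\ge v/R\quad\text{for all }p.\;}\tag{12}$$

Equality in (12) requires $\psi/f$ to be constant, so the string is closed. It also requires $\mathbf d=0$, so that $q$ is constant by (10) and $q(1-q)=0$. The string is then a great circle, possibly traversed several times.

For a great circle, $\langle P\rangle$ has squared norm $1/6$. The remainder of $P$, and all of $F$, consists of second harmonics with eigenvalue $5$. Thus

$$\nu_F=\delta_{\sqrt5},\qquad\nu_P=\tfrac14\delta_1+\tfrac34\delta_{\sqrt5}.\tag{13}$$

This gives the first, second and last rows of the table.

We next show that winding cannot improve on (13) just above the cut-off. Put $x^2=1+\delta^2$. The quantity $\nu([0,x])$ is the maximum of $(\psi,U)^2$ over unit-norm $\psi$ composed of modes with $\omega_p\le x$. For such $\psi$, Eq. (11) and $1\le f\le2$ give

$$\|f(\psi/f)'\|\le\delta,\qquad\big\||\mathbf d|\psi\big\|\le\sqrt2\,\delta.$$

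Since $\psi'=f(\psi/f)'-2\xi\psi/f$, we also have $\|\psi'\|\le4\delta$.

In the all-sky case use the identity

$$\mathbf t\otimes\mathbf t=\tfrac12(\mathbf t\otimes\mathbf t+\mathbf r\otimes\mathbf r)+\tfrac14(\mathbf r\otimes\mathbf t+\mathbf t\otimes\mathbf r)'-\tfrac14(\mathbf r\otimes\mathbf d+\mathbf d\otimes\mathbf r).$$

The trace-free part of the first term has squared norm

$$\tfrac16(1-q+q^2)+\tfrac12\xi^2\le\tfrac16+\tfrac12\xi^2.$$

Pair the identity with $\psi$ and integrate the middle term by parts. This gives $|(\psi,P)|\le1/\sqrt6+O(\delta)$, with an absolute constant.

In the planar case represent vectors by complex numbers $r,t,d$, so that $F=t^2$. From $r^2=2\xi rt-qt^2$ and (10),

$$2F=(rt+\xi t^2)'+4\xi rt-2\xi td-rd-(\mathbf r\cdot\mathbf d)\,t^2 .$$

The differentiated expression has modulus at most $2$, and the remaining terms total at most $8|\mathbf d|$. Hence $|(\psi,F)|\le10\delta$. We conclude that, for an absolute constant $C$,

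$$w_P(x)\le\Big(\tfrac12+C\sqrt{x^2-1}\Big)^2,\qquad w_F(x)\le100\,(x^2-1).\tag{14}$$

Finally, $w_F(x)>0$ for every $x>1$. To see this, take the Benguria–Loss ovals [6], for which $\mathbf t=\mathbf N/|\mathbf N|$ with $\mathbf N=(\cos s,\,b\sin s)$. They are closed, and $\mathbf N''=-\mathbf N$ implies $H|\mathbf N|=|\mathbf N|$. The overlap of this mode with $\cos2\theta$ is proportional to

$$\int_0^{2\pi}\frac{\cos^2s-b^2\sin^2s}{\sqrt{\cos^2s+b^2\sin^2s}}\,ds .$$

The integral is strictly decreasing in $b^2$ and vanishes at $b=1$, so it is non-zero for $0<b<1$. The circumradius tends to $1$ as $b\to1$. Rescaling into the unit disc gives coupled modes arbitrarily close to the cut-off.

## VI. The smallest fully coupled antenna

Free ends and hairpin bends allow coupling well below $\sqrt5$. A straight diameter, for example, has the fraction $8/\pi^2$ at $x=\pi/2$. It remains to show that no sequence of shapes can bring this fraction to one.

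### Planar strings

Continue with complex notation. Let $\psi$ be a complex function in the form domain and set

$$z=\psi/F=ye^{i\chi},\qquad D=\psi'/F=z'+2i\theta'z,\qquad X=|D|^2+\theta'^2y^2 .$$

Then $(\psi,H\psi)=\langle X\rangle$. Introduce

$$g(z)=12|z|+6z+2\bar z-10|z|^2,\qquad\Phi=\operatorname{Re}\big(\bar r\,t\,g(z)\big).$$

The function $\Phi$ is absolutely continuous. It is periodic on a closed string and vanishes at free ends, so $\langle\Phi'\rangle=0$. Moreover

$$\Phi'=\operatorname{Re}g+\operatorname{Re}(\bar r\,t\,\Gamma),\qquad\Gamma=i\theta'g+(g\circ z)'.$$

Where $z\ne0$, substituting $z'=D-2i\theta'z$ gives

$$\begin{aligned}\operatorname{Re}\Gamma&=(12-20y)\operatorname{Re}(e^{-i\chi}D)+8\operatorname{Re}D+12\,\theta'y\sin\chi,\\ \operatorname{Im}\Gamma&=4\operatorname{Im}D+(12-10y)\,\theta'y .\end{aligned}$$

The Cauchy–Schwarz inequality, applied to each line, gives $|\Gamma|^2\le JX$ with

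$$J=\big|(12-20y)e^{i\chi}+8\big|^2+144\sin^2\chi+16+(12-10y)^2 .$$

Since $|r|\le1$,

$$\Phi'\ge\operatorname{Re}g-\sqrt{JX}\ge\operatorname{Re}g-\tfrac14J-X.\tag{15}$$

Now put $u=1-y$ and $m=1-\cos\chi\ge0$. Then

$$\begin{aligned}\operatorname{Re}g&=10-10u^2-8ym,\qquad|z-1|^2=u^2+2ym,\\ \tfrac14J&=5+10u+125u^2+104m-80um-36m^2 .\end{aligned}$$

Inserting these in (15) yields

$$X-5y^2+144|z-1|^2+\Phi'\;\ge\;4(u-3m)^2+176\,ym\;\ge\;0.\tag{16}$$

Almost everywhere on the set $z=0$ we have $X=\Phi'=0$, so the left side is $144$ there. Averaging along the string gives

$$(\psi,(H-5)\psi)+144\,\|\psi-F\|^2\ge0.\tag{17}$$

Choose $\psi=144(H+139)^{-1}F$ and restore units. **Every planar string in a disc of radius $R$ satisfies**

$$\boxed{\;\int\frac{d\nu_F(\omega)}{139+(\omega R/v)^2}\le\frac1{144}.\;}\tag{18}$$

By (13), the boundary circle gives equality. Conversely, equality in (16) forces $z=1$. Equality in (15) then forces $\theta'^2=1$ and $|r|=1$, so only the boundary circle, traversed one or more times, is extremal.

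Restricting the integral (18) to $\omega\le xv/R$ gives

$$w_F(x)\le\frac{139+x^2}{144},$$

which is less than one for $x<\sqrt5$.

### Arbitrary space curves

Suppose that $w_P(\sqrt\Lambda)=1$ for some $1\le\Lambda<5$. There is then a sequence of strings in the unit ball with $\|\psi-P\|\to0$, where $\psi$ is the projection of $P$ onto the modes with $\lambda_p\le\Lambda$. Put

$$Y=H\psi,\qquad j=(Y-\psi)\cdot(Y-\Lambda\psi).$$

By (12), $\psi$ contains only eigenvalues in $[1,\Lambda]$, so $\langle j\rangle\le0$. We shall extract a limiting arc on which this is impossible.

Choose numbers $N\to\infty$ with $N\|\psi-P\|^2\to0$. Extend the functions to the real line, periodically for a closed string. For an open string, extend $\psi,Y,P$ oddly and $\kappa^2$ evenly about each end. The equation $-\psi''+\kappa^2\psi=Y$ then holds on the whole line.

Fix $\ell>64/(5-\Lambda)$. Averaging over translations provides, on each string, an interval which we label $[-1,\ell+1]$ and on which

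$$\int_{-1}^{\ell+1}\big(j+N|\psi-P|^2\big)\,ds\le o(1).$$

We have $j\ge\frac12|Y|^2-18|\psi|^2$ and $|\psi|^2\le\frac43+2|\psi-P|^2$. For $N\ge72$ the integrand is therefore at least

$$\tfrac12|Y|^2+\tfrac12N|\psi-P|^2-24.$$

Thus $Y$ is bounded and $\psi-P\to0$ in $L^2(-1,\ell+1)$, and

$$\int_0^\ell j\,ds\le48+o(1).\tag{19}$$

Multiply the equation for $\psi$ by $\zeta^2\psi$, where $\zeta$ is a smooth cut-off, and integrate. This bounds $\psi'$ and $\kappa\psi$ in $L^2$ on $\mathcal I=[-\frac12,\ell+\frac12]$. Along a subsequence, $\psi$ converges uniformly on $\mathcal I$ to a function of modulus $\sqrt{2/3}$. Consequently $\mathcal I$ eventually contains no free end, and $\int_{\mathcal I}\kappa^2ds$ is bounded.

After a further subsequence, and a change of sign if necessary:

- the curves converge in $C^1(\mathcal I)$ to an arc in the unit ball, and $\psi$ converges uniformly to its tensor $P$;
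- $Y$ converges weakly in $L^2$;
- the measures $\kappa^2ds$ converge weakly to a measure $V$ that dominates $\kappa^2ds$ of the limiting arc.

From now on the symbols refer to these limits. They satisfy

$$-P''+VP=Y.\tag{20}$$

By weak lower semicontinuity and (19), $\int_0^\ell j\,ds\le48$.

Since $|P|$ is constant, $P\cdot P''=-|P'|^2=-2\kappa^2$. Contracting (20) with $P$ shows that $V$ is an integrable function and that

$$Y\cdot P=\tfrac23\mu,\qquad\mu=V+3\kappa^2\ge4\kappa^2 .$$

Hence $P''$ is integrable, and so is $\mathbf t''$, because $\mathbf t'=P'\mathbf t$. Almost everywhere,

$$P''=\mathbf t''\otimes\mathbf t+\mathbf t\otimes\mathbf t''+2\,\mathbf t'\otimes\mathbf t'.$$

Where $\kappa\neq0$, let $\mathbf n_1,\mathbf n_2$ be the principal normal and binormal. The tensor $\mathbf n_1\otimes\mathbf n_1-\mathbf n_2\otimes\mathbf n_2$ is orthogonal to $P$ and has squared norm $2$. Its contraction with $Y$ is $-2\kappa^2$. Therefore $|Y-\mu P|^2\ge2\kappa^4$, and

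$$\tfrac32j\ge(\mu-1)(\mu-\Lambda)+3\kappa^4\ge3(5-\Lambda)+(34-4\Lambda)(\kappa^2-1).\tag{21}$$

The last step uses the tangent lines of the two quadratics at $\mu=4$ and $\kappa^2=1$, followed by $\mu\ge4\kappa^2$.

By (10), $\kappa^2-1\ge2(\kappa-1)\ge-2\xi'$, so $\int_0^\ell(\kappa^2-1)\,ds\ge-4$. Integrating (21) now gives

$$48\ge2(5-\Lambda)\ell-80,$$

contrary to the choice of $\ell$. Together with (13) and (18), this proves that

$$\boxed{\;w_F(x)=1\iff w_P(x)=1\iff x\ge\sqrt5 .\;}\tag{22}$$

For the steel of [1], $v=5$ km/s. A resonance at 1 Hz then requires $R\ge0.8$ km, and full coupling requires $R\ge1.8$ km to this precision. The loop of [1] is therefore as small as a fully coupled string antenna can be. A resonance at $10^{-4}$ Hz requires a radius of about 8000 km, however the string is wound.

## VII. Broad-band planar antennae

We now construct responses using long strings with slowly varying parameters. At fixed mass this means a longer and thinner wire. Convergence of measures will mean convergence against bounded continuous functions. By (7), it implies convergence of $S/S_0$, uniformly on a compact band, for each fixed $n$.

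Put $\sigma=s/L$, and let $K(\sigma)$ and $k(\sigma)$ be smooth and positive on $[0,1]$. Take an open string with curvature $K(\sigma)$, and let $\Theta'=k(\sigma)$. For an integer $m$ define $\Omega_m=K^2+m^2k^2$. If $G(\sigma)$ is smooth and vanishes near the ends, and $z$ is non-real, differentiation gives

$$(H-z)\frac{Ge^{im\Theta}}{\Omega_m-z}=Ge^{im\Theta}+O(L^{-1}).$$

Since $\|(H-z)^{-1}\|\le|\operatorname{Im}z|^{-1}$, a density argument shows that, for every $G\in L^2(0,1)$,

$$\left\|(H-z)^{-1}Ge^{im\Theta}-\frac{Ge^{im\Theta}}{\Omega_m-z}\right\|\to0\qquad(L\to\infty).$$

Suppose that $U=\sum_mG_m(\sigma)e^{im\Theta}+o(1)$ in norm, with finitely many terms. Cross terms between different $m$ average to zero by the Riemann–Lebesgue lemma. The Stieltjes transforms of the spectral measures therefore converge. The limit has total trace one, so

$$M\to\sum_m\int_0^1G_m\otimes\overline{G_m}\;\delta_{v\sqrt{\Omega_m(\sigma)}}\,d\sigma .\tag{23}$$

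### Spirals

Take $\theta=\Theta$ and $K=k$, with $k$ strictly increasing. By the Tait–Kneser theorem [11], the osculating circles are nested. The spiral is thus simple and lies in a disc of radius $1/k(0)$. Only $m=\pm2$ occur, and (23) becomes

$$M_F\to\frac I2\int_0^1\delta_{\sqrt5\,v\,k(\sigma)}\,d\sigma .\tag{24}$$

Choose $\sqrt5\,vk$ to approximate the quantile function of a given distribution. It follows that **every probability measure on $[\sqrt5v/R,\infty)$ is a limit of responses of simple spirals within radius $R$**, equally in both polarisations.

In particular, the curvature

$$\kappa(s)=\frac{\omega_1}{\sqrt5\,v}\,\beta^{s/L},\tag{25}$$

which defines a Nielsen spiral, gives a distribution uniform in $\ln\omega$ on $[\omega_1,\omega_2]$. Letting $L\to\infty$ and then $n\to\infty$ in (7), we find $S/S_0\to\gamma_F/\ln\beta$ inside the band, for every polarisation. An arbitrarily small widening of the design band covers its endpoints. The constant in (8) is therefore sharp.

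The spirals of [1] have $\kappa^2$ linear in $s$. By (24), their limiting response is uniform in $\omega^2$. In the same limit their worst value over the band is $2\gamma_FS_0/(\beta^2-1)$, at its lower edge. At equal mass and outer radius, (25) improves on this by the factor

$$\frac{\beta^2-1}{2\ln\beta}.\tag{26}$$

This is about $21$ for one decade and about $1.1\times10^3$ for two.

For the parameters of the spiral in [1], $S_0\approx8.5\times10^{39}h^2$ and $\beta=1.54$. By (8), no planar string of that mass and material reaches $S=1$ throughout this band, in every polarisation, unless $h\gtrsim2\times10^{-20}$. The value $2\times10^{-21}$ in [1] refers to a wave tuned to an individual line.

### Corrugated strings

The operator $H$ depends only on the magnitude of the curvature, which leaves freedom to steer the tangent. We exploit this with the one-dimensional form of Nash's corrugation idea [12].

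Let $\bar{\mathbf t}(s)$ be a smooth unit vector field with $|\bar{\mathbf t}'|<K$. Divide $[0,L]$ into short intervals. On each, join the end values of $\bar{\mathbf t}$ along a great circle at speed $K$, overshooting and returning so as to use up the available length. This gives a tangent field with $|\mathbf t'|=K$ almost everywhere. At fixed $L$, both $\mathbf t$ and its integral are arbitrarily close, uniformly, to $\bar{\mathbf t}$ and its integral. A planar field remains planar.

Apply this to the direction with angle $\bar\theta(\sigma)$, where $|\bar\theta|\le\pi/4$. The condition $|\bar{\mathbf t}'|<K$ holds for large $L$, and the resulting curve is a graph. Only $m=0$ occurs in (23), so

$$M_F\to\int_0^1F(\bar\theta)\otimes F(\bar\theta)\;\delta_{vK(\sigma)}\,d\sigma .$$

Up to sign, every unit vector in the plane is $F(\bar\theta)$ for some $|\bar\theta|\le\pi/4$. Any positive semidefinite matrix-valued measure can be approximated by finitely many rank-one atoms at positive frequencies. Nearly piecewise constant $K$ and $\bar\theta$ reproduce any such collection of total trace one.

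Hence **the closure of the set of planar responses is exactly the set of positive semidefinite $2\times2$ matrix-valued measures on $[0,\infty)$ of total trace one.**

## VIII. An omni-directional wire-ball antenna

The solid sphere is the classical omni-directional antenna [13]. A single string can approach the same isotropy. Let $\mathbf b_1(\sigma),\mathbf b_2(\sigma),\mathbf b_3(\sigma)$ be a smooth orthonormal frame, let $K>k>1/R$, and set

$$\bar{\mathbf t}=\mathbf b_1\cos\Theta+\mathbf b_2\sin\Theta .$$

Two integrations by parts give, for a suitable origin,

$$\int\bar{\mathbf t}\,ds=\frac{\mathbf b_1\sin\Theta-\mathbf b_2\cos\Theta}{k}+O(L^{-1}).$$

For large $L$ this curve lies in the ball of radius $R$, wound like yarn on slowly precessing circles. Since $|\bar{\mathbf t}'|=k+O(L^{-1})$, corrugation raises its curvature to $K$ while keeping it in the ball.

The string may also be made smooth and free of self-intersections, by mollification and a generic small perturbation. At fixed $L$ these change $\kappa^2$ in $L^1$ and $\mathbf t$ uniformly by arbitrarily little, and so change $M$ by arbitrarily little.

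The harmonics of $P$ are

$$P_0=\tfrac16I-\tfrac12\,\mathbf b_3\otimes\mathbf b_3,\qquad P_{\pm2}=\tfrac14(\mathbf b_1\mp i\mathbf b_2)\otimes(\mathbf b_1\mp i\mathbf b_2),$$

with squared norms $\frac16,\frac14,\frac14$. Let the frame run many times through a path that is nearly uniformly distributed over the rotation group, while $k$ and $K$ vary slowly in comparison. Taking $L\to\infty$ first and then refining the path, (23) and Schur's lemma give

$$M_P\to\frac I5\int_0^1\Big(\tfrac14\,\delta_{vK}+\tfrac34\,\delta_{v\sqrt{K^2+4k^2}}\Big)\,d\sigma .\tag{27}$$

As $K$ and $k$ decrease to $1/R$, this becomes the spectrum $\nu_P$ of (13), now shared equally by all five tensor components. The wire-ball thus approaches both size thresholds for every direction and polarisation at once.

More generally, let $\nu$ be any probability measure on $[\sqrt5v/R,\infty)$. Let $k\to1/R$, and choose $K$ so that the distribution of $v\sqrt{K^2+4k^2}$ approaches $\nu$. Three quarters of the limiting response is then $\nu$. The remaining quarter is $\nu$ shifted by $-4v^2/R^2$ in $\omega^2$.

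The shift disappears as $R\to\infty$, so every isotropic spectrum can be approximated, and (8) is sharp with $\gamma_P=1/15$. A radius $R=\sqrt5v/\omega_1$ already suffices to approach three quarters of that optimum inside the band.

## IX. Conclusions

Within the string model of [1], the radius $v/\omega$ is the exact threshold for a resonance at or below $\omega$. The radius $\sqrt5v/\omega$ is the exact threshold for full coupling. These limits hold for all lengths and windings. When size is unrestricted, the sum rule is the only constraint on the limiting planar and isotropic responses, and the best worst-case sensitivity over a band is given by (8).

The exact values of $w_F$ and $w_P$ between the thresholds remain undetermined. We do not claim that $144$ is the smallest admissible constant in (17). The spiral and wire-ball designs are asymptotic, and we have not estimated the length needed for a given accuracy.

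The sensitivity statements include thermal noise only and assume that all coupled modes are read out. The size limits concern extensional modes of a uniform, unstressed string. An antenna that is to evade them must leave this class, for example by using flexural modes, spin, attached masses or a varying cross-section.
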